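# Soundness and completeness of quantum refinement with projective assertions via Kraus spans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stepwise refinement builds a program from its specification by steps that preserve correctness. Feng, Zhou and Xu gave two systems of refinement rules for nondeterministic quantum while programs with subspaces as assertions, and proved both sound and relatively complete. This paper gives a simpler proof. We replace each program by the linear span of its Kraus operators, so that a Hoare triple says that this span maps one subspace into another. The three equivalence rules become identities between operator spaces, and one induction proves completeness of both systems. We also show that completeness needs two hypotheses left tacit in the original statement. One is a notational convention, and the other can be removed by adding a frame rule.

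## 1 Introduction

In a refinement calculus [9], a specification is itself a program, and development consists of rewriting it until only executable code remains. Two properties justify the rewriting rules. Soundness says that every program obtained meets the specification. Completeness says that every program meeting the specification can be obtained.

Feng, Zhou and Xu [6] established both properties for quantum programs with projective assertions. Their Theorems 4.4 and 4.5 concern two systems: Wpc, modelled on weakest liberal preconditions, and Spc, modelled on strongest postconditions. The proof first computes both predicate transformers for every construct, treating loops through finite approximants. It then runs one completeness induction for each system, using continuity of the transformers and distributive laws of the Sasaki operations.

In this paper, we work with a single object, the span $K(S)$ of the Kraus operators of a program $S$. Approximants, continuity arguments and identities of quantum logic are no longer needed. Apart from linear algebra, the only result we quote is the Kraus representation theorem. The contributions are as follows.

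1. *Soundness by linear algebra.* The span $K(S)$ is read off from the syntax using sums, products and a star. Each rule is then an inclusion or an identity between spans.

2. *Completeness by one induction.* We prove completeness for Spc. A preimage of an image contains the original subspace, and this fact alone turns the resulting derivations into Wpc derivations.

3. *The exact scope of the theorem.* The proof in [6] assumes that prescriptions range over all the variables of the specification, and that probabilistic choices have $0<p<1$. We show that completeness fails without these assumptions. One additional rule gives completeness for arbitrary prescriptions.

**Related works.** The language and rules are those of [6]. A journal version [7] reports a Coq formalization. We have not compared its text, and our numbering and comments refer to the November 2023 preprint. For programs without prescriptions, Zhou, Yu and Ying [14] obtain a complete projective Hoare logic by reduction to the logic of effects, and Feng and Li [4] obtain a forward logic from abstract interpretation. Peduri, Schaefer and Walter [10] give a sound and complete refinement calculus with effects as assertions.

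The closest work in method is that of Feng and Zhou [5], who characterize projector-based refinement orders by Kraus spans, independently of any language or proof system. Operator spaces as quantum relations are due to Weaver [13], and the relation of a channel is known to respect composition; see Verdon [12]. Baltag and Smets [1] interpret programs by linear maps and tests by Sasaki operations. Writing loops with a star is standard in Kleene algebra with tests [8]; see [11] for a quantum version. Our induction follows the classical pattern of Cook [3], with the reachable states as loop invariant. We claim none of these ingredients. What we add is the proof assembled from them and the results of Sec. 5.

**Structure of the paper.** Sec. 2 recalls the language, and Sec. 3 computes Kraus spans. Sec. 4 states the rules and the main theorems. Sec. 5 treats prescriptions on fewer variables, and Sec. 6 concludes. The standard facts we use are collected in Appendix A, and all remaining proofs are in Appendix B.

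## 2 A specification quantum language

Fix a finite set $V$ of qubit variables, and let $\mathcal H_{\bar q}$ be the state space of $\bar q\subseteq V$. A subspace and its orthogonal projector share a name. The symbols $\wedge$ and $\vee$ denote intersection and sum, and $0$ and $I$ denote the zero and the whole space. Operators on some of the variables are extended by the identity on the others.

A *state* is a positive operator $\rho$ of trace at most 1, and $\lceil\rho\rceil$ is its range. A *super-operator* is a completely positive, trace-nonincreasing map. We write $\widehat A(\rho)=A\rho A^\dagger$. For a projector $B$ used as a guard, we put $B_1=B$ and $B_0=B^\perp$.

**Definition 2.1** ([6]). Programs and their semantics, which are sets of super-operators, are given by

$$
\begin{array}{ll}
\mathbf{skip} & \{\widehat I\}\\
\mathbf{abort} & \{0\}\\
\bar q:=0 & \{\rho\mapsto\sum_j|0\rangle_{\bar q}\langle j|\,\rho\,|j\rangle_{\bar q}\langle 0|\}\\
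\bar q\mathrel{*\!=}U & \{\widehat U\}\\
\mathbf{assert}\ B & \{\widehat B\}\\
{[P,Q]_{\bar q}} & \{\mathcal E\text{ on }\mathcal H_{\bar q}:\ \lceil\rho\rceil\subseteq P\text{ implies }\lceil\mathcal E(\rho)\rceil\subseteq Q\}\\
S_0\oplus_p S_1 & \{p\mathcal E_0+(1-p)\mathcal E_1:\ \mathcal E_i\in[\![S_i]\!]\}\\
S_0;S_1 & \{\mathcal E_1\mathcal E_0:\ \mathcal E_i\in[\![S_i]\!]\}\\
\mathbf{if}\ B\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0 & \{\mathcal E_1\widehat B_1+\mathcal E_0\widehat B_0:\ \mathcal E_i\in[\![S_i]\!]\}\\
\mathbf{while}\ B\ \mathbf{do}\ S & \{\sum_{k\ge0}\widehat B_0\,\mathcal E_k\widehat B_1\cdots\mathcal E_1\widehat B_1:\ \mathcal E_1,\mathcal E_2,\ldots\in[\![S]\!]\}.
\end{array}
$$

Here $U$ is unitary, $P$ and $Q$ are subspaces of $\mathcal H_{\bar q}$, and $0<p<1$. We read $S_0\oplus_1S_1$ as $S_0$ and $S_0\oplus_0S_1$ as $S_1$. The statement $[P,Q]_{\bar q}$ is a *prescription*, and the set $\bar q$ is its *frame*. The set of variables of $S$ is $qv(S)$.

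The loop series converges because its terms are completely positive and its partial sums do not increase the trace. Every $[\![S]\!]$ is nonempty, since a prescription admits the zero map.

**Definition 2.2** ([6]). We write $\models\{P\}S\{Q\}$ if $\lceil\rho\rceil\subseteq P$ implies $\lceil\mathcal E(\rho)\rceil\subseteq Q$ for all states $\rho$ and all $\mathcal E\in[\![S]\!]$. We write $S\sqsubseteq S'$ if $\models\{P\}S\{Q\}$ implies $\models\{P\}S'\{Q\}$ for all subspaces $P,Q$ of $\mathcal H_V$. Refinement in both directions is written $\equiv$.

## 3 Kraus spans

For linear spaces of operators $\mathbb A$ and $\mathbb B$, let $\mathbb A\mathbb B$ be the span of all products, and let $\mathbb A^*=\mathbb CI+\mathbb A+\mathbb A^2+\cdots$. A single operator stands for its span. The *image* and *preimage* of a subspace are

$$
\mathbb A(P)=\operatorname{span}\{Ax:A\in\mathbb A,\ x\in P\},\qquad
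\mathbb A^{-1}(Q)=\{x:Ax\in Q\text{ for all }A\in\mathbb A\}.
$$

Clearly $(\mathbb A\mathbb B)(P)=\mathbb A(\mathbb B(P))$ and $(\mathbb A+\mathbb B)(P)=\mathbb A(P)\vee\mathbb B(P)$. Moreover,

$$
P\subseteq\mathbb A^{-1}(\mathbb A(P)),\qquad \mathbb A(\mathbb A^{-1}(Q))\subseteq Q. \tag{1}
$$

For subspaces $X$ and $Y$, let $X\boxtimes Y=\operatorname{span}\{|x\rangle\langle y|:x\in X,\ y\in Y\}$.

**Definition 3.1.** Let $K(\mathcal E)$ be the span of the Kraus operators of $\mathcal E$; this is well defined by Appendix A.1. The *Kraus span* of a program is $K(S)=\sum_{\mathcal E\in[\![S]\!]}K(\mathcal E)$.

**Lemma 3.2.** *For every program $S$,*

$$
\models\{P\}S\{Q\}\quad\text{iff}\quad K(S)(P)\subseteq Q .
$$

*The spans of* $\mathbf{skip}$, $\mathbf{abort}$, $\bar q:=0$, $\bar q\mathrel{*\!=}U$ *and* $\mathbf{assert}\ B$ *are generated by $I$, $0$, the operators $|0\rangle_{\bar q}\langle j|$, $U$ and $B$, respectively. For the other constructs,*

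$$
\begin{aligned}
K[P,Q]_{\bar q}&=\{A\text{ on }\mathcal H_{\bar q}:A(P)\subseteq Q\}=Q\boxtimes I+I\boxtimes P^\perp,\\
K(S_0\oplus_pS_1)&=K(S_0)+K(S_1),\\
K(S_0;S_1)&=K(S_1)K(S_0),\\
K(\mathbf{if}\ B\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0)&=K(S_1)B_1+K(S_0)B_0,\\
K(\mathbf{while}\ B\ \mathbf{do}\ S)&=B_0\,(K(S)B_1)^*.
\end{aligned}
$$

Thus the strongest postcondition is an image and the weakest liberal precondition is a preimage.

**Example 3.3.** The loop $\mathbf{while}\ |0\rangle\langle0|\ \mathbf{do}\ q\mathrel{*\!=}H$ has span

$$
|1\rangle\langle1|\,(|+\rangle\langle0|)^*=\operatorname{span}\{|1\rangle\langle1|,\ |1\rangle\langle0|\}.
$$

This is also the span of $[I,|1\rangle\langle1|]_q$, so the two programs are equivalent.

The rules of [6] use the Sasaki conjunction $B\Cap P=B\wedge(B^\perp\vee P)$, the Sasaki implication $B\rightsquigarrow Q=B^\perp\vee(B\wedge Q)$, and the space $E(M)=\{y:My=y\}$. The next lemma identifies the expressions built from them.

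**Lemma 3.4.** *Images and preimages for the three basic statements are as follows.*

$$
\begin{array}{lll}
T & K(T)(P) & K(T)^{-1}(Q)\\ \hline
\bar q:=0 & |0\rangle_{\bar q}\langle0|\otimes\lceil\operatorname{tr}_{\bar q}P\rceil & E(\langle0|_{\bar q}Q|0\rangle_{\bar q})\\
\bar q\mathrel{*\!=}U & UPU^\dagger & U^\dagger QU\\
\mathbf{assert}\ B & B\Cap P & B\rightsquigarrow Q
\end{array}
$$

## 4 Refinement calculus for partial correctness

We list the rules of [6, Figs. 2 and 3]. The *structural rules* say that $\sqsubseteq$ is reflexive and transitive, and that choice, sequence, conditional and loop are monotone in their subprograms. The other rules are axioms.

In an instance of an axiom, all prescriptions have one frame $\bar w$, which we omit, and all statements act within $\bar w$. As in the case studies of [6], a statement may act on only part of $\bar w$.

*Common rules.*

$$
\begin{array}{ll}
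\text{(All)} & [0,Q]\sqsubseteq S,\qquad [P,I]\sqsubseteq S\\
\text{(Abort)} & [P,Q]\sqsubseteq\mathbf{abort}\\
\text{(Skip)} & [P,P]\sqsubseteq\mathbf{skip}\\
\text{(Cons)} & [P,Q]\sqsubseteq[P',Q']\quad\text{if }P\subseteq P'\text{ and }Q'\subseteq Q\\
\text{(Seq)} & [P,Q]\sqsubseteq[P,R];[R,Q]
\end{array}
$$

*Rules of Wpc.*

$$
\begin{array}{ll}
\text{(W-Init)} & [E(\langle0|_{\bar q}Q|0\rangle_{\bar q}),Q]\sqsubseteq\bar q:=0\\
\text{(W-Unit)} & [U^\dagger QU,Q]\sqsubseteq\bar q\mathrel{*\!=}U\\
\text{(W-Ass)} & [B\rightsquigarrow Q,Q]\sqsubseteq\mathbf{assert}\ B\\
\text{(W-Pcho)} & [P_0\wedge P_1,Q]\equiv[P_0,Q]\oplus_p[P_1,Q]\\
\text{(W-Cond)} & [(B_1\rightsquigarrow P_1)\wedge(B_0\rightsquigarrow P_0),Q]\equiv\mathbf{if}\ B\ \mathbf{then}\ [P_1,Q]\ \mathbf{else}\ [P_0,Q]\\
\text{(W-While)} & [J,R]\sqsubseteq\mathbf{while}\ B\ \mathbf{do}\ [Q,J]\quad\text{where }J=(B_1\rightsquigarrow Q)\wedge(B_0\rightsquigarrow R)
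\end{array}
$$

*Rules of Spc.*

$$
\begin{array}{ll}
\text{(S-Init)} & [P,\ |0\rangle_{\bar q}\langle0|\otimes\lceil\operatorname{tr}_{\bar q}P\rceil]\sqsubseteq\bar q:=0\\
\text{(S-Unit)} & [P,UPU^\dagger]\sqsubseteq\bar q\mathrel{*\!=}U\\
\text{(S-Ass)} & [P,B\Cap P]\sqsubseteq\mathbf{assert}\ B\\
\text{(S-Pcho)} & [P,Q_0\vee Q_1]\equiv[P,Q_0]\oplus_p[P,Q_1]\\
\text{(S-Cond)} & [P,Q]\sqsubseteq\mathbf{if}\ B\ \mathbf{then}\ [B_1\Cap P,Q]\ \mathbf{else}\ [B_0\Cap P,Q]\\
\text{(S-While)} & [J,B_0\Cap J]\sqsubseteq\mathbf{while}\ B\ \mathbf{do}\ [B_1\Cap J,J]
\end{array}
$$

Each of $\vdash_{\rm Wpc}$ and $\vdash_{\rm Spc}$ denotes derivability from the structural rules, the common rules and the six rules of that system.

**Theorem 4.1 (Soundness).** *Every axiom is a true refinement, in both directions where $\equiv$ is displayed, and the structural rules preserve true refinements. In particular, if either system derives $[P,Q]_{\bar w}\sqsubseteq S$, then $\models\{P\}S\{Q\}$.*

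For the converse, the following observation lets us consider Spc alone.

**Lemma 4.2.** *Every rule of Spc, read from left to right, is derivable in Wpc.*

**Theorem 4.3 (Relative completeness).** *Let $P,Q$ be subspaces of $\mathcal H_{\bar w}$. Let $qv(S)\subseteq\bar w$, and let every prescription in $S$ have frame $\bar w$. If $\models\{P\}S\{Q\}$, then*

$$
\vdash_{\rm Wpc}[P,Q]_{\bar w}\sqsubseteq S\qquad\text{and}\qquad\vdash_{\rm Spc}[P,Q]_{\bar w}\sqsubseteq S.
$$

Completeness is relative in the usual sense: true inclusions between subspaces may be used as side conditions.

## 5 Prescriptions with smaller frames

The hypothesis on frames is not written in [6, Theorem 4.5], but the proof there depends on it. Its formula for prescriptions, [6, Lemma 3.2(5)], gives $0$ as the weakest liberal precondition of $|0\rangle_r\langle0|$ under $[I,I]_q$. For $q\ne r$ the true value is $|0\rangle_r\langle0|$. The same lemma treats choice only for $0<p<1$. No proof can avoid these two restrictions.

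**Proposition 5.1.** *Let $V=\{q,r\}$ and $P=|0\rangle_r\langle0|$. For each program $S$ below, $\models\{P\}S\{P\}$ holds, but neither system derives $[P,P]_{qv(S)}\sqsubseteq S$:*

1. $S=[I,I]_q;\ r\mathrel{*\!=}I$;
2. $S=\mathbf{skip}\oplus_1(r\mathrel{*\!=}X)$, *with $X$ the Pauli flip, if $\oplus_1$ is kept as a constructor rather than an abbreviation.*

The convention in Definition 2.1 disposes of the second example. For the first, we add a variant of the classical rule of invariance. For $\bar q\subseteq\bar w$ and subspaces $Y,Z$ of $\mathcal H_{\bar w\setminus\bar q}$, it reads

$$
\text{(Frame)}\qquad[(P\otimes Y)\vee(I\otimes Z),\ (Q\otimes Y)\vee(I\otimes Z)]_{\bar w}\sqsubseteq[P,Q]_{\bar q}.
$$

**Theorem 5.2.** *The rule* (Frame) *is sound. With it added to both systems, Theorem 4.3 holds for every program $S$ with $qv(S)\subseteq\bar w$.*

## 6 Conclusion and future works

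Partial correctness with projective assertions depends only on the span of a program's Kraus operators. Passing to this span at the outset reduces the soundness and completeness of both refinement systems to linear algebra and one structural induction. The span forgets probabilities, so extending the argument to total correctness or to effects would require additional data.

---

# Supplementary material and deferred proofs

## A Preliminaries

### A.1 Kraus operators

Every completely positive map on a finite-dimensional matrix algebra has the form $\mathcal E=\sum_j\widehat{A_j}$ with finitely many $A_j$ [2]. We also allow convergent countable sums.

The span $K(\mathcal E)$ of the $A_j$ is independent of the representation. Indeed,

$$
\sum_j\langle a|A_j|b\rangle\overline{\langle c|A_j|d\rangle}=\langle a|\mathcal E(|b\rangle\langle d|)|c\rangle ,
$$

so for any linear functional $f$ the number $\sum_j|f(A_j)|^2$ depends only on $\mathcal E$. It is zero exactly when $f$ vanishes on the span.

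Concatenating and multiplying lists of Kraus operators gives, for finite or convergent sums with $c_k>0$,

$$
K\Big(\sum_kc_k\mathcal E_k\Big)=\sum_kK(\mathcal E_k),\qquad K(\mathcal F\mathcal E)=K(\mathcal F)K(\mathcal E). \tag{2}
$$

Finally, the range of $\sum_l|x_l\rangle\langle x_l|$ is the span of the $x_l$. Applying this to $\rho=\sum_l|x_l\rangle\langle x_l|$ and to $\mathcal E(\rho)=\sum_{j,l}|A_jx_l\rangle\langle A_jx_l|$ gives, for every positive $\rho$,

$$
\lceil\mathcal E(\rho)\rceil=K(\mathcal E)(\lceil\rho\rceil). \tag{3}
$$

### A.2 Sasaki operations

For a projector $B$,

$$
B\Cap P=B(P),\qquad B\rightsquigarrow Q=B^{-1}(Q),\qquad B^{-1}(Q)^\perp=B(Q^\perp). \tag{4}
$$

For the first identity, a vector of $B$ lies in $B^\perp\vee P$ exactly when it is the $B$-component of a vector of $P$. For the second, write $x=B^\perp x+Bx$; then $x\in B^\perp\vee(B\wedge Q)$ exactly when $Bx\in Q$. For the third, $x\perp B(Q^\perp)$ exactly when $Bx\perp Q^\perp$.

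## B Deferred proofs

**Proof of Lemma 3.2.** The criterion for triples follows from (3), since every subspace is the range of a state. The spans of the first five statements are visible in Definition 2.1.

The formulas for the four compound constructs follow from (2), because the members of the nonempty sets $[\![S_i]\!]$ are chosen independently. For the loop, the $k$-th term contributes $B_0K(\mathcal E_k)B_1\cdots K(\mathcal E_1)B_1$, and these spaces together span $B_0(K(S)B_1)^k$.

By (3), a super-operator on $\mathcal H_{\bar q}$ belongs to the prescription $[P,Q]_{\bar q}$ exactly when its Kraus operators map $P$ into $Q$. Any $A$ with $A(P)\subseteq Q$ occurs up to a scalar, since $\varepsilon\widehat A$ is trace-nonincreasing for small $\varepsilon>0$. Such an $A$ equals $AP+AP^\perp$, which lies in $Q\boxtimes I+I\boxtimes P^\perp$. Conversely, both summands of this space map $P$ into $Q$. ∎

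**Proof of Lemma 3.4.** The unitary row is clear, and the assertion row is (4). The image under initialization is (3) with $\rho=P$. For the preimage, $x=\sum_j|j\rangle\otimes x_j$ belongs to it exactly when $|0\rangle\otimes x_j\in Q$ for all $j$. Put $M=\langle0|Q|0\rangle$. This condition says $\langle x_j|M|x_j\rangle=\|x_j\|^2$, which means $Mx_j=x_j$ because $I-M$ is positive. ∎

**Proof of Theorem 4.1.** *Structural rules.* By Lemma 3.2, $S\sqsubseteq S'$ holds exactly when $K(S')(P)\subseteq K(S)(P)$ for all $P$; for necessity take $Q=K(S)(P)$. This pointwise comparison of operator spaces is a preorder and is preserved by sums. It is preserved by products, since

$$
\mathbb A'(\mathbb B'(P))\subseteq\mathbb A'(\mathbb B(P))\subseteq\mathbb A(\mathbb B(P)),
$$

and hence by stars. Lemma 3.2 builds all four constructs from these operations.

*Axioms with $\sqsubseteq$.* For an axiom $[P,Q]\sqsubseteq T$ it suffices to check $K(T)(P)\subseteq Q$. Indeed, $T$ acts within the frame, so this gives $K(T)\subseteq K[P,Q]$. The check is immediate from Lemma 3.2 for the common rules. For the Init, Unit and Ass rules it is Lemma 3.4 with (1). For (S-Cond), the space $K[B_i(P),Q]B_i$ maps $P$ into $Q$ for $i=0,1$.

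By (4), both loop rules have the form

$$
[J,R]\sqsubseteq\mathbf{while}\ B\ \mathbf{do}\ [Q,J]\qquad\text{with }B_1(J)\subseteq Q,\quad B_0(J)\subseteq R.
$$

Here $K[Q,J]B_1$ maps $J$ into $J$, so its star does too, and $B_0$ then maps $J$ into $R$.

*Axioms with $\equiv$.* The two sides have the same span. The operation $\boxtimes$ distributes over sums of subspaces, and $(X\boxtimes Y)B=X\boxtimes B(Y)$ for a projector $B$. Hence

$$
\begin{aligned}
\textstyle\sum_iK[P_i,Q]&=Q\boxtimes I+I\boxtimes(P_0^\perp\vee P_1^\perp)=K[P_0\wedge P_1,Q],\\
\textstyle\sum_iK[P,Q_i]&=(Q_0\vee Q_1)\boxtimes I+I\boxtimes P^\perp=K[P,Q_0\vee Q_1],\\
\textstyle\sum_iK[P_i,Q]B_i&=\textstyle Q\boxtimes I+I\boxtimes\bigvee_iB_i(P_i^\perp)=K\big[\bigwedge_iB_i^{-1}(P_i),Q\big].
\end{aligned}
$$

The last line uses $B_0\vee B_1=I$ and (4).

The final assertion of the theorem follows because $\models\{P\}[P,Q]_{\bar w}\{Q\}$. ∎

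**Proof of Lemma 4.2.** Let $T$ be a statement of Lemma 3.4, and put $Q=K(T)(P)$. By (1), (Cons) and the Wpc rule for $T$,

$$
[P,Q]\sqsubseteq[K(T)^{-1}(Q),Q]\sqsubseteq T.
$$

For (S-Pcho), apply (W-Pcho) with $P_0=P_1=P$, and then (Cons) in each branch.

For the other two rules, put $\widetilde P=\bigwedge_iB_i^{-1}(B_i(P))$, which contains $P$ by (1). Then (Cons), (W-Cond) and (W-While) give

$$
\begin{aligned}
{[P,Q]}&\sqsubseteq[\widetilde P,Q]\sqsubseteq\mathbf{if}\ B\ \mathbf{then}\ [B_1(P),Q]\ \mathbf{else}\ [B_0(P),Q],\\
[P,B_0(P)]&\sqsubseteq[\widetilde P,B_0(P)]\sqsubseteq\mathbf{while}\ B\ \mathbf{do}\ [B_1(P),\widetilde P].
\end{aligned}
$$

The first line is (S-Cond). In the second, (Cons) refines the loop body to $[B_1(P),P]$, which gives (S-While). ∎

**Proof of Theorem 4.3.** We work in $\mathcal H_{\bar w}$ and show by induction on $S$ that $K(S)(P)\subseteq Q$ implies $\vdash_{\rm Spc}[P,Q]\sqsubseteq S$. We use Spc rules only from left to right, so Lemma 4.2 gives the result for Wpc as well. In each compound case, the structural rules let us apply the induction hypothesis to the subprograms.

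- *Basic statements.* For $\mathbf{abort}$, use (Abort). For skip, initialization, unitaries and assertions, (Cons) gives $[P,Q]\sqsubseteq[P,K(S)(P)]$. By Lemma 3.4, the latter is the left side of the axiom for $S$.

- *$S=[P',Q']$.* If $P=0$ or $Q=I$, use (All). Otherwise, note that $(X\boxtimes Y)(P)$ is $0$ when $Y\perp P$ and is $X$ otherwise. Both $Q'\boxtimes I$ and $I\boxtimes P'^\perp$ map $P$ into $Q$. The first gives $Q'\subseteq Q$, as $P\neq0$. The second gives $P\subseteq P'$, as $Q\ne I$. Apply (Cons).

- *$S=S_0;S_1$.* Put $R=K(S_0)(P)$. Then $K(S_1)(R)\subseteq Q$. Apply (Seq).

- *$S=S_0\oplus_pS_1$.* Both $K(S_i)(P)$ lie in $Q$. Apply (S-Pcho) with $Q_0=Q_1=Q$.

- *$S=\mathbf{if}\ B\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0$.* Both $K(S_i)(B_i(P))$ lie in $Q$. Apply (S-Cond).

- *$S=\mathbf{while}\ B\ \mathbf{do}\ T$.* Put $J=(K(T)B_1)^*(P)$. Then

$$
P\subseteq J,\qquad K(T)(B_1(J))\subseteq J,\qquad B_0(J)=K(S)(P)\subseteq Q.
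$$

Hence (Cons), (S-While) and the induction hypothesis give

$$
[P,Q]\sqsubseteq[J,B_0(J)]\sqsubseteq\mathbf{while}\ B\ \mathbf{do}\ [B_1(J),J]\sqsubseteq S.\qquad∎
$$

**Proof of Proposition 5.1.** Both triples are valid, since neither program changes $r$.

For (1), take any derivation and enlarge every frame to $V$, extending the projectors by the identity. Rule instances remain rule instances. So a derivation of $[P,P]_V\sqsubseteq S$ would give one of $[P,P]_V\sqsubseteq[I,I]_V;\,r\mathrel{*\!=}I$. This contradicts Theorem 4.1, because $[I,I]_V$ allows $r$ to be flipped.

For (2), replace every $\oplus_0$ and $\oplus_1$ in a derivation by $\oplus_{1/2}$. Rule instances again remain rule instances, since the Pcho axioms require $0<p<1$. Theorem 4.1 would then give $\models\{P\}\,\mathbf{skip}\oplus_{1/2}(r\mathrel{*\!=}X)\,\{P\}$, which is false. ∎

*Remark.* Enlarging frames only enlarges $[\![S]\!]$. The argument for (1) therefore shows that the last assertion of Theorem 4.1 remains true even if the program in (All) is allowed to act outside the frame.

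**Proof of Theorem 5.2.** An operator in $K[P,Q]_{\bar q}$ maps $P\otimes Y$ into $Q\otimes Y$, and $I\otimes Z$ into itself. So (Frame) is sound, as in the proof of Theorem 4.1.

For completeness, only the prescription case of the induction changes. Suppose $K[P',Q']_{\bar q}$ maps $P$ into $Q$. Define subspaces of $\mathcal H_{\bar w\setminus\bar q}$ by

$$
Y=\{y:Q'\otimes y\subseteq Q\},\qquad Z=\{y:\mathcal H_{\bar q}\otimes y\subseteq Q\}.
$$

Then $(Q'\otimes Y)\vee(I\otimes Z)\subseteq Q$.

Choose an orthonormal basis $(e_j)$ of $\mathcal H_{\bar q}$ with each $e_j$ in $P'$ or in $P'^\perp$, and let $x=\sum_je_j\otimes x_j\in P$. The operator $|u\rangle\langle e_j|$ sends $x$ to $u\otimes x_j$. It belongs to $K[P',Q']_{\bar q}$ whenever $u\in Q'$ or $e_j\in P'^\perp$. Hence $x_j\in Y$ for every $j$, and $x_j\in Z$ when $e_j\in P'^\perp$. Thus $P\subseteq(P'\otimes Y)\vee(I\otimes Z)$, and (Cons) followed by (Frame) derives $[P,Q]_{\bar w}\sqsubseteq[P',Q']_{\bar q}$. ∎
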